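\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,dsfont}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\1}{\mathds 1}
\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}\newcommand{\cK}{\mathcal K}\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S}
\newcommand{\dG}{\mathrm d\Gamma}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}\newcommand{\tx}{\tilde\xi}
\newcommand{\fn}{\mathfrak n}\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\dv}{div}

\title{The excitation spectrum of dipolar Bose gases\\ in the Gross--Pitaevskii limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
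We study $N$ trapped bosons with the pair interaction $N^2w(Nx)$, where $w$ has a dipolar tail and is therefore neither integrable nor of one sign. We prove that, as $N\to\infty$, the excitation energies and the corresponding eigenspaces converge to those of Bogoliubov's theory for the dipolar Gross--Pitaevskii functional. The potential need not be small. Our main assumption is that it lies strictly below the threshold for forming many-body bound states. As an application, we exhibit a planar trap in which the many-body spectrum has a maxon and a roton.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1947 Bogoliubov \cite{Bog} predicted that the low energy states of a weakly interacting Bose gas consist of independent quasi-particles on top of a condensate, and he computed their energies. This spectrum was first derived from the many-body Schr\"odinger operator by Seiringer \cite{Sei}, in the mean-field regime (see also \cite{GS,LNSS}). The dilute Gross--Pitaevskii (GP) regime was reached by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS}. Their theorem was given simpler proofs in \cite{HST,Bro} and was extended to traps in \cite{NT,BSS}. These works on the GP regime require a non-negative, radial and compactly supported interaction. Reichmann and Triay \cite{RT} recently removed the last two conditions.

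Dipolar gases have a much richer spectrum. The speed of sound depends on the direction, and in a flat trap the dispersion relation was predicted \cite{SSL} to have a local maximum (maxon) followed by a local minimum (roton). Rotons have since been observed in erbium \cite{Cho}. None of the above theorems on the GP regime applies here, because the dipolar potential
\[
K_{dip}(x)=\frac{1-3x_3^2/|x|^2}{|x|^3}
\]
changes sign and is not integrable. Triay \cite{Tri} obtained the leading order of the ground state energy for interactions $N^{3\beta-1}w(N^\beta x)$ with a dipolar tail, for $\beta$ up to slightly above $1/3$. At the physical value $\beta=1$, even this leading order is listed as open in \cite{RT}. For short range potentials with a small negative part, the leading order of the energy in the dilute limit was found in \cite{Lee,Yin}.

In this article we derive the excitation spectrum of dipolar gases at $\beta=1$, that is, for
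\begin{equation}\label{HN}
H_N=\sum_{j=1}^N\big(-\Delta_{x_j}+V(x_j)\big)+\sum_{1\le i<j\le N}N^2w\big(N(x_i-x_j)\big)
\end{equation}
acting on symmetric functions, with $w\simeq bK_{dip}$ at infinity. The condensate is the minimizer $u$ of
\begin{equation}\label{GP}
\mathcal E_{GP}(v)=\int|\nabla v|^2+\int V|v|^2+\frac12\int(W\star|v|^2)|v|^2,\qquad W=a\delta+bK_{dip},
\end{equation}
where $a/8\pi$ is the scattering length of the whole potential $w$, tail included. This $W$ is the pseudo-potential proposed by Yi and You \cite{YY}. Let $\omega_j>0$ be the frequencies of the GP equation linearized at $u$, and let $E_N$ be the ground state energy of $H_N$. We prove that, with multiplicities,
\[
\boxed{\ \operatorname{spec}(H_N-E_N)\ \longrightarrow\ \Big\{\sum_jn_j\omega_j:\ n_j\in\{0,1,2,\dots\}\Big\}\ }
\]
and that the eigenspaces converge in norm.

Some condition on the negative part of $w$ is needed. If finitely many particles interacting through $w$ can have negative energy, the gas breaks into small clusters and $E_N\le-cN^3$. The absence of such bound states is the condition put forward by Lieb and Yngvason \cite{LY}. We only ask that it hold with a small margin. To our knowledge the result is new even for $b=0$, as soon as $w$ has a negative part.

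The usual proofs in the GP regime compute each eigenvalue, which is of order $N$, up to an error $o(1)$. We avoid this computation. We first locate $E_N$ up to a power of $\log N$, using coherent states for the low modes as in \cite{LS} and one Bogoliubov transformation as in \cite{BOS}. At this precision the logarithmic divergence of $\int|w|$ is harmless. We then show that the resulting bounds suffice to linearize the Heisenberg equation of the field operators, with an error which is a negative power of $N$. Linearizing the equations of motion is a classical heuristic, and the two-body corrector that we use to justify it is in the spirit of \cite{Pic}. It provides approximate ladder operators for $H_N$, and these determine the differences of eigenvalues.

Section~\ref{sec:main} contains the statements. The a priori bounds are established in Section~\ref{sec:apriori} and the main theorems are proved in Section~\ref{sec:proof}. The appendices contain the construction of admissible potentials and the example with a roton.

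\section{Main results}\label{sec:main}

\subsection{The dipolar Gross--Pitaevskii functional and its Bogoliubov modes}
To include tubes and planar traps, we work on $X=(\R/L\Z)^d\times\R^{3-d}$ with $d\in\{0,1,2\}$ and $L$ fixed. When $d\ge1$, pair potentials are summed over the periods. These sums converge absolutely. With $\av x=1+|x|$, we assume that for some $s>0$
\begin{equation}\label{hypV}
V\in C^\infty(X),\qquad V\ge C^{-1}\av x^s-C,\qquad|\partial^\alpha V|\le C_\alpha\av x^s\quad\forall\alpha .
\end{equation}
Let $K(x)=\Omega(x/|x|)|x|^{-3}$, where $\Omega$ is bounded, even and has zero mean on $\mathbb S^2$. The Fourier transforms of $K\1_{r<|x|<R}$ are uniformly bounded, and they converge away from the origin to a function $\widehat K$ as $r\to0$, $R\to\infty$ \cite[Ch.~4]{Duo}. For instance $\widehat K_{dip}(k)=\frac{4\pi}3(3k_3^2/|k|^2-1)$. We assume that $w:\R^3\to\R$ is even and that, for some $b\in\R$,
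\begin{equation}\label{hypw}
|w-b\1_{|x|>1}K|\le C\av x^{-4}.
\end{equation}
Our stability assumption is that, for some $\eta\in(0,1)$ and all $n\ge2$,
\begin{equation}\label{stab}
(1-\eta)\sum_{j=1}^n(-\Delta_{x_j})+\sum_{1\le i<j\le n}\big(w-\eta\1_{B_\eta}\big)(x_i-x_j)\ge0\qquad\text{on }L^2(\R^{3n}),
\end{equation}
where $B_r$ is the ball of radius $r$ centered at the origin.

The case $n=2$ gives $-2\Delta+w\ge-2\eta\Delta$. Since $w\in L^{6/5}\cap L^{3/2}$, the scattering equation
\[
-2\Delta\varphi=w(1-\varphi)
\]
has a unique solution in $\dot H^1(\R^3)$. It is even, and it is bounded by elliptic regularity. Hence $|\Delta\varphi|\le C\av x^{-3}$, and convolution with the Coulomb kernel yields
\begin{equation}\label{decay}
|\varphi(x)|+\av x|\nabla\varphi(x)|\le C\av x^{-1}\log(2+|x|).
\end{equation}
We can therefore define
\begin{equation}\label{defa}
a=\int_{\R^3}\big(w(1-\varphi)-b\1_{|x|>1}K\big),\qquad W=a\delta+bK .
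\end{equation}
Finally we assume that
\begin{equation}\label{adm}
\widehat W=a+b\widehat K\ge0,
\end{equation}
which is the condition for \eqref{GP} to be bounded from below \cite[Theorem 1]{Tri}.

By convexity in $|v|^2$, the functional \eqref{GP} has a unique normalized positive minimizer $u$. We call $e_{GP}$ its energy and $\mu$ its Lagrange multiplier. The operator
\[
h=-\Delta+V+W\star u^2-\mu
\]
is non-negative, has compact resolvent, and its kernel is $\mathbb Cu$. We use the following standard consequences of \eqref{hypV} and elliptic regularity. The function $u$ is in the Schwartz class $\cS$. One has $\|f\|_{H^2}\le C\|(h+1)f\|$, and each Schwartz seminorm of $f$ is bounded by $C\|(h+1)^nf\|$ for some $n$. The counting function of the eigenvalues of $h$ grows polynomially.

Let $q$ be the projection onto $\mathfrak H_+=\{u\}^\perp$. On this space we set
\[
Jf=q\big(u\,W\star(uf)\big),\qquad\mathsf E=\big(h^{1/2}(h+2J)h^{1/2}\big)^{1/2}.
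\]
The operator $J$ is bounded and non-negative.

\begin{lem}[Bogoliubov modes]\label{lem:modes}
The spectrum of $\mathsf E$ consists of eigenvalues $0<\omega_1\le\omega_2\le\dots$ tending to infinity. There are real functions $f_j,g_j\in\cS\cap\mathfrak H_+$ such that
\begin{equation}\label{BdG}
hg_j=\omega_jf_j,\qquad(h+2J)f_j=\omega_jg_j,\qquad\av{f_i,g_j}=\delta_{ij},
\end{equation}
and each of the families $(f_j)$, $(g_j)$, $(f_j+g_j)$ spans a dense subspace of $\mathfrak H_+$.
\end{lem}
\begin{proof}
We have $h^2\le\mathsf E^2\le Ch^2$ as forms, hence $h\le\mathsf E\le Ch$. So $\mathsf E$ has an orthonormal basis of real eigenfunctions $\phi_j$, and $A=h^{1/2}\mathsf E^{-1/2}$ is bounded with bounded inverse. The functions $f_j=A\phi_j$ and $g_j=(A^*)^{-1}\phi_j$ satisfy \eqref{BdG}. The operator $A+(A^*)^{-1}=(A^*)^{-1}(A^*A+1)$ is invertible too, which gives the density. As $J$ preserves the domain of each power of $h$, iterating \eqref{BdG} gives $f_j,g_j\in\cS$.
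\end{proof}

Let $\psi(f)=\int\overline{f(x)}\psi_x\,dx$ be the annihilation operators on Fock space, and $\psi_0=\psi(u)$. The operators
\begin{equation}\label{defB}
B_j=\tfrac12\psi(g_j+f_j)+\tfrac12\psi^*(g_j-f_j)
\end{equation}
satisfy the canonical commutation relations. They describe the quasi-particles.

\subsection{Derivation of the excitation energies and of the excited states}
Let $E_N=E_{N,0}\le E_{N,1}\le\dots$ be the eigenvalues of $H_N$. Let $0=\Lambda_0<\Lambda_1\le\dots$ be the finite sums $\sum_jn_j\omega_j$, counted with multiplicity.

\begin{theo}[Convergence of the excitation energies]\label{th1}
Assume \eqref{hypV}, \eqref{hypw}, \eqref{stab} and \eqref{adm}. Then $|E_N-Ne_{GP}|\le(\log N)^C$ for large $N$, and for every $k$
\[
\boxed{\ \lim_{N\to\infty}(E_{N,k}-E_N)=\Lambda_k.\ }
\]
\end{theo}

Any $N$-particle state can be written as $\Psi=\sum_{n=0}^N((N-n)!)^{-1/2}(\psi_0^*)^{N-n}\xi^{(n)}$ with $\xi^{(n)}\in\bigotimes_s^n\mathfrak H_+$. Following \cite{LNSS} we put $\mathcal U_N\Psi=\bigoplus_n\xi^{(n)}$, which defines an isometry into the Fock space $\mathcal F(\mathfrak H_+)$.

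\begin{theo}[Convergence of the eigenspaces]\label{th2}
Under the same assumptions, there is a normalized vector $\xi_0\in\mathcal F(\mathfrak H_+)$, unique up to a phase, which is annihilated by all the $B_j$. For every $E\notin\{\Lambda_k\}$, the operator $\mathcal U_N\1(H_N-E_N\le E)\,\mathcal U_N^*$ converges in norm to the orthogonal projection onto
\[
\operatorname{span}\Big\{\prod_j(B_j^*)^{n_j}\xi_0:\ \sum_jn_j\omega_j\le E\Big\}.
\]
\end{theo}

Assumption \eqref{stab} is optimal up to the margin $\eta$. If it fails with $\eta=0$ for some $n$, then placing $\lfloor N/n\rfloor$ rescaled clusters at mutual distances $N^{-1/3}$ gives $E_N\le-cN^3$. If it holds with $\eta=0$, then $(1-t)w+t\1_{B_1}$ satisfies \eqref{stab} for every $0<t<1$. The next result shows that the theorems reach the whole interior of the stable region of the GP theory.

\begin{prop}[Full range of parameters]\label{prop:range}
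Let $K=K_{dip}$. For any $(a,b)$ with $\inf(a+b\widehat K)>0$, there is a potential $w$ which satisfies \eqref{hypw}, \eqref{stab} and \eqref{defa}.
\end{prop}

Suppose now that $d=2$ and that $V$ depends only on $x_3$. The total momentum $p\in(2\pi/L)\Z^2$ is then conserved. Let $E_N(p)$ be the lowest eigenvalue of $H_N$ with momentum $p$.

\begin{prop}[Roton-maxon spectrum]\label{prop:roton}
Let $K=K_{dip}$ and $d=2$. One can choose $L$, $V(x_3)$ and $w$ as in Theorem~\ref{th1}, and momenta with $0<|p_1|<|p_2|<|p_3|$, such that the limit $\epsilon(p)=\lim_{N\to\infty}(E_N(p)-E_N)$ satisfies
\[
\epsilon(p_1)<\epsilon(p_3)\le\tfrac12\epsilon(p_2).
\]
\end{prop}

The two propositions are proved in Appendices~\ref{app:range} and~\ref{app:roton}. The trap in our example is a double well, and the roton is an excitation of the true ground state. We do not treat rotons of metastable condensates, for which \eqref{adm} fails. Hard cores and magnetic fields are not covered either.

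\section{A priori bounds on low energy states}\label{sec:apriori}

\subsection{Preliminaries}
Throughout, $N$ is large and $\lambda=\log N$. We write $x\prec y$, or $x=O_\prec(y)$, when $|x|\le\lambda^Cy$. We denote by $|f|_\cS$ a Schwartz seminorm of some fixed high order. A kernel $G$ is identified with an operator, of norm $\|G\|$, and $G_x=G(x,\cdot)$. Adding a constant to $V$, we assume $V\ge1$. Then $T=-\Delta+V$ is comparable to $h+1$.

Let $w_N$ and $\theta$ be the sums over the periods of
\[
N^2w(Nx)\1_{|x|\le N^4}\qquad\text{and}\qquad N^2\av{Nx}^{-3}\1_{|x|\le N^4}.
\]
Then $|w_N|\le C\theta$ and $\|\theta\|_{L^1}\le C\lambda/N$. The truncation changes $H_N$ by $O(N^{-3})$ in norm, which affects neither theorem, so from now on the interaction is $w_N$.

On Fock space, $\cN$ is the particle number, $\cN_+=\dG(q)$, $\cK=\dG(-\Delta)$, $\cT=\dG(T)$ and $\cV[g]=\sum_{i<j}g(x_i-x_j)$. We work with
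\[
\cH=\cT+\cV[w_N]-\mu(\cN-N)-Ne_{GP},
\]
which equals $H_N-Ne_{GP}$ on the $N$-particle sector.

\subsubsection{Estimating the pair potential by the energy}
\begin{lem}[Stability]\label{lem:stab}
For $\rho>0$ and $0<t\le1\le r$, one has in $\R^3$
\begin{equation}\label{cell}
t\cV[\1_{B_r}]\le C_\rho r^3\big(\cK+t\cV[\1_{B_\rho}]\big).
\end{equation}
Under \eqref{hypw} and \eqref{stab}, one has on $X$
\begin{equation}\label{rough}
\cT+\cV[w_N]\ge c\big(\cT+\lambda^{-1}\cV[\theta]\big)-C\big(\cN+\cN^3/N^2\big).
\end{equation}
\end{lem}
\begin{proof}
For \eqref{cell} we use Neumann cells as in \cite{LY}; the same subdivision is used for hard spheres in \cite{OAI}. If $y$ lies in a cube $Q$ of side $l$, the Poincar\'e--Sobolev inequality gives
\[
\int_Q|\nabla f|^2+t\int_{Q\cap(y+B_\rho)}|f|^2\ge c_\rho t(1+l)^{-3}\int_Q|f|^2 .
\]
Consider $n\ge2$ particles in a cube of side $r$, and divide it into $\lfloor(n/2)^{1/3}\rfloor^3$ equal cubes. However the particles are distributed, at least $n/2$ of them have a partner in their small cube. The Neumann energy is thus at least $ct\min(n,n^2/r^3)$. When $n\ge C_\rho r^3$, the potential alone is at least $ctn^2/r^3$. So the energy is always at least $ctn(n-1)/r^3$. Averaging over the translates of a grid of side $4r$ gives \eqref{cell}.

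Summing \eqref{cell} over dyadic $r\le2N^5$, using \eqref{stab} and scaling, we find in $\R^3$
\begin{equation}\label{rough0}
(1-\eta/2)\cK+\cV\big[N^2w(N\cdot)-c\lambda^{-1}\theta\big]\ge0.
\end{equation}
This gives \eqref{rough} for $d=0$.

For $d\ge1$, take a smooth function $0\le\chi\le1$ of the periodic variables, supported inside one period, with $\int\chi^4\ge(1-\eta/4)\int\chi^2$. A state with reduced density matrices $\gamma^{(n)}$ has a localization, which is a Fock space state with reduced density matrices $\chi^{\otimes n}\gamma^{(n)}\chi^{\otimes n}$ \cite{Lew}. Apply \eqref{rough0} to it, average over the translates of $\chi$ and divide by $\int\chi^4$. The kinetic term becomes at most $(1-\eta/4)\cK+C\cN$. The pair potential is multiplied by the normalized autocorrelation of $\chi^2$, which is $1+O(\min(|x|^2,1))$, and is then summed over the periods. It therefore differs from $w_N-c\lambda^{-1}\theta$ by at most $CN^{-1}(1+|x|^{-1})$. By the inequality $|x|^{-1}\le-\tau\Delta+C/\tau+C$, with $\tau$ a small multiple of $N/\cN$, this difference costs at most $\frac\eta8\cK+C(\cN+\cN^3/N^2)$.
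\end{proof}

\subsubsection{The two-body problem}
Fix a smooth radial function $\chi$ equal to $1$ on $B_1$ and supported in $B_2$. For $N^{-1}\le\ell\le\lambda^{-1}$, define on $X$
\[
\varphi_\ell(x)=\chi(x/\ell)\varphi(Nx),\qquad W_\ell=Nw_N(1-\varphi_\ell),\qquad U_\ell=W_\ell+2N\Delta\varphi_\ell .
\]
Inside two-body kernels, these functions, as well as $w_N$ and $\theta$, are evaluated at $x-y$.

\begin{lem}[Softening of the potential]\label{lem:scat}
Uniformly in $\ell$, we have $\|U_\ell\|_{L^1}\le C\lambda^2$, $\|U_\ell\|_{L^2}\prec\ell^{-3/2}$ and
\begin{equation}\label{approxW}
\|(W_\ell-W)\star g\|\prec(N\ell)^{-1}|g|_\cS,\qquad\|(U_\ell-W_\ell)\star g\|\prec\ell^2|g|_\cS .
\end{equation}
Let $\zeta\in\cS(X^2)$ be symmetric with $|\zeta|_\cS\prec1$, and let $G=N\varphi_\ell\zeta$. Then
\begin{equation}\label{twobody}
(T_x+T_y+w_N)G=(Nw_N-U_\ell)\zeta+G',
\end{equation}
where $G$ and $G'$ both satisfy
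\begin{equation}\label{small}
\|G\|+\sup_x\|G_x\|_{L^1}\prec\ell^2,\qquad\|G\|_\HS+\sup_x\|G_x\|\prec\ell^{1/2}.
\end{equation}
Moreover $\|T^{1/2}G\|\prec\ell$ and $\|h^{1/8}G\|_\HS\prec1$.
\end{lem}
\begin{proof}
In $\R^3$ the scattering equation makes $U_\ell$ vanish on $B_\ell$, and \eqref{decay} gives $|U_\ell|\le C\lambda N\theta$ elsewhere. The periodic images add to $Nw_N$ a bounded function with $L^1$ norm $O(\lambda)$. This proves the first two bounds.

Let $w_0$ be the integrand in \eqref{defa}. Up to a function with $L^1$ norm $O_\prec((N\ell)^{-1})$, $W_\ell$ is the sum over the periods of $N^3w_0(Nx)+bK\1_{1/N<|x|\le N^4}$. Since $|w_0|\le C\av x^{-4}\log(2+|x|)$, we have $\widehat w_0(k/N)-a\prec\av k/N$. The Fourier transform of $K\1_{|x|\le1/N}$ is $O(|k|/N)$ because $\Omega$ has zero mean. The tail $|x|>N^4$ has norm $O(N^{-2})$ in $L^2(X)$. This gives the first estimate in \eqref{approxW}. The second follows from $\|N\varphi_\ell\|_{L^1}\prec\ell^2$.

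The identity \eqref{twobody} holds with $G'=N\varphi_\ell(T_x+T_y)\zeta-2N\nabla\varphi_\ell\cdot(\nabla_x-\nabla_y)\zeta$. By symmetry, $(\nabla_x-\nabla_y)\zeta$ vanishes on the diagonal. Hence, with $r=|x-y|+1/N$,
\[
V(x)^{1/2}|G|+|G'|+r|\nabla_xG|\prec\av x^{-4}r^{-1}\1_{|x-y|\le2\ell}.
\]
Integration and Schur's test give \eqref{small} and the bound on $T^{1/2}G$. Finally, cut $G$ smoothly into $O(\lambda)$ pieces on which $r\simeq2^{-j}$. Each piece satisfies $\|G_j\|_\HS\prec2^{-j/2}$ and $\|h^{1/2}G_j\|_\HS\prec2^{j/2}$, and interpolation gives the last bound.
\end{proof}

\subsection{The energy near a coherent state}
Let $P=\1(h\le\lambda^6)$ and $Q=1-P$. The rank and the kernel of $P$ are $O_\prec(1)$. Fix a constant $M$, and let $v=Pv$ satisfy $\av{v,Tv}\le M$. Then
\[
|v|_\cS\prec1,\qquad\|v\|_{L^\infty}^2\le C\|v\|_{H^1}\|v\|_{H^2}\le C\lambda^3 .
\]
We apply Lemma~\ref{lem:scat} with $\zeta=v\otimes v$, and we put
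\[
k=-N\varphi_{\ell_0}v\otimes v,\qquad F=Nv\otimes v+k.
\]
Here $\ell_0$ is a negative power of $\lambda$, chosen independently of $v$ and so small that
\[
\|k\|_\HS+\sup_x\|k_x\|+\|T^{1/2}k\|+\|G'\|_\HS\le\lambda^{-5}.
\]
Let $\mathcal W_v$ be the Weyl operator, so that $\mathcal W_v^*\psi_x\mathcal W_v=\psi_x+\sqrt Nv(x)$, and let $S=\exp(\frac12\iint k\,\psi_x^*\psi_y^*-\text{h.c.})$. Recall from \cite{BOS} that conjugation by $S$ or $S^*$ increases each power of $\cN+1$ by at most a constant factor, and that $S^*\psi S=\cosh(k)\psi+\sinh(k)\psi^*$. Expanding the two series gives
\begin{equation}\label{bogo}
S^*\psi_xS=\psi_x+\varsigma_x,\qquad\varsigma=k\psi^*+kk_1\psi+kk_2\psi^*,
\end{equation}
where the Hilbert--Schmidt norm of $k_1$ and the trace norm of $k_2$ are at most $1$. We write $D(g)=\av{g,W\star g}$.

\begin{lem}[Expansion of the energy]\label{lem:coh}
Let $\xi$ be normalized, with finite energy and finite moments of $\cN$. Put $\Xi=\mathcal W_v\xi$, $\tx=S^*\xi$, $\sigma=|v|^2-u^2$ and
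\[
\fn=\av{1+\cN+\cN^3/N^2}_\xi,\qquad\fe=\av{\cT+\lambda^{-1}\cV[\theta]}_{\tx}.
\]
Then
\begin{equation}\label{expand}
\av\cH_\Xi=N\av{v,hv}+\frac N2D(\sigma)+2\sqrt N\re\big\langle\psi\big(hv+(W\star\sigma)v\big)\big\rangle_\xi+\av{\cT+\cV[w_N]}_{\tx}+\mathrm{Err},
\end{equation}
where $|\mathrm{Err}|\le\tau\fe+C_\tau\lambda^5\fn+\lambda^C$ for any fixed $\tau>0$. In addition,
\begin{equation}\label{paircoh}
\iint\theta\,\|(\psi_x\psi_y-F)\Xi\|^2\prec\fe+\fn .
\end{equation}
\end{lem}
\begin{proof}
\emph{One-body term.} Insert \eqref{bogo} in $\av\cT_\xi=\int\|(T^{1/2}\psi)_x\xi\|^2dx$ and expand the square. The operators $T^{1/2}kk_i$ and $k^*Tkk_1$ have Hilbert--Schmidt norm at most $\lambda^{-5}$. The same bound holds for the trace norm of $k^*Tkk_2$ and for the norm of $k^*Tk$. Therefore
\begin{equation}\label{kin}
\av\cT_\xi=\av\cT_{\tx}+\frac12\av{k,(T_x+T_y)k}+\re\iint\overline{(T_x+T_y)k}\,\av{\psi_x\psi_y}_{\tx}+O\big(\lambda^{-5}(\fe+\fn)\big).
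\end{equation}

\emph{Interaction.} We have
\begin{equation}\label{pairsplit}
\mathcal W_v^*\psi_x\psi_y\Xi=F\xi+\mathcal L_{xy}\xi+S(\psi_x\psi_y+R_{xy})\tx,
\end{equation}
where
\[
\mathcal L_{xy}=\sqrt N\big(v(x)\psi_y+v(y)\psi_x\big),\qquad R_{xy}=\varsigma_y\psi_x+\varsigma_x\psi_y+\varsigma_x\varsigma_y+(\sinh k-k)(x,y).
\]
Both $\varsigma_x$ and $\varsigma_x^*$ are bounded by $C\|k_x\|(\cN+1)^{1/2}$, and the last term of $R_{xy}$ is bounded by $C\|k_x\|\|k_y\|$. Using $\|\theta\|_{L^1}\le C\lambda/N$ and $|F|\le CN\lambda^3$, we obtain
\[
\iint\theta\big(\|\mathcal L_{xy}\xi\|^2+\|R_{xy}\tx\|^2\big)\le C\lambda^4\fn,\qquad\iint\theta\,|F|\,|\av{R_{xy}}_{\tx}|\le C\fn .
\]
This proves \eqref{paircoh}. Squaring \eqref{pairsplit}, we also find
\begin{multline}\label{pot}
\av{\cV[w_N]}_\Xi=\frac12\av{F,w_NF}+\re\iint w_N\overline F\big(\av{\mathcal L_{xy}}_\xi+\av{\psi_x\psi_y}_{\tx}\big)\\
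+\av{\cV[w_N]}_{\tx}+O\big(\lambda^4\fn+(\lambda^5\fn\fe)^{1/2}\big).
\end{multline}

\emph{Sum of the two.} By \eqref{twobody}, the total kernel in front of $\av{\psi_x\psi_y}_{\tx}$ in \eqref{kin} and \eqref{pot} is the conjugate of
\[
F'=(T_x+T_y)k+w_NF=U_{\ell_0}v\otimes v-G'.
\]
It satisfies $\|F'\|\le C\lambda^5$ and $\|F'\|_\HS\prec1$. Its contribution is thus at most
\[
\int\|\psi^*(F'_x)\tx\|\,\|\psi_x\tx\|\,dx\le C\big(\|F'\|^2\fn+\|F'\|_\HS^2\big)^{1/2}\fn^{1/2}\le C\lambda^5\fn+\lambda^C .
\]
By \eqref{approxW}, the two constant terms add up to
\[
\tfrac12\av{k,F'}+\tfrac N2\av{|v|^2,W_{\ell_0}\star|v|^2}=\tfrac N2D(|v|^2)+O_\prec(1).
\]
The term containing $\mathcal L$ equals $2\sqrt N\re\av{\psi((W_{\ell_0}\star|v|^2)v)}_\xi$, and replacing $W_{\ell_0}$ by $W$ in it costs at most $\fn$. It remains to add the terms created by $\mathcal W_v$ in $\cT-\mu\cN$, and to use
\[
\mathcal E_{GP}(v)-e_{GP}-\mu(\|v\|^2-1)=\av{v,hv}+\tfrac12D(\sigma).\qedhere
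\]
\end{proof}

\subsection{Lower bound via coherent states}
From now on
\[
\ell=N^{-2/7}.
\]
Our a priori bound concerns the operator
\[
\cA=\dG(h^{1/4})+\iint\theta\,Z_{xy}^*Z_{xy},\qquad Z_{xy}=\psi_x\psi_y-(1-\varphi_\ell)u(x)u(y)\psi_0^2 .
\]
The first term controls the number of excitations, since $\cN_+\le C\cA$. The second measures how far the short range correlations are from those of the scattering solution.

\begin{prop}[Coercivity]\label{prop:lower}
On the sectors $\cN\le2N$ we have $\cH\ge\lambda^{-C}\cA-\lambda^C$.
\end{prop}
\begin{proof}
We first claim that for every $v=Pv$, and every normalized $\xi\in\mathcal F(QL^2)$ with at most $2N$ particles, the state $\Xi=\mathcal W_v\xi$ satisfies
\begin{equation}\label{symbol}
\av\cH_\Xi\ge\lambda^{-C}\av\cA_\Xi-\lambda^C-CN\|v\|^6\1_{\|v\|>2}.
\end{equation}

\emph{Case 1: $\av{v,Tv}>M$.} By \eqref{rough},
\[
\av\cH_\Xi\ge c\av{\cT+\lambda^{-1}\cV[\theta]}_\Xi-CN(1+\|v\|^6).
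\]
Since $h$ commutes with $P$, we have $\av\cT_\Xi\ge c\av{\dG(h+1)}_\Xi\ge cNM$. Also $\cA\le C(\cT+\cV[\theta]+\lambda\cN^2/N)$. Hence \eqref{symbol} holds if $M$ is large enough. We fix such an $M\ge2\av{u,Tu}$.

\emph{Case 2: $\av{v,Tv}\le M$.} We use Lemma~\ref{lem:coh}. By \eqref{bogo},
\[
\av\cN_\xi=\av{\dG(Q)}_\xi\le2\av{\dG(Q)}_{\tx}+C\lambda^{-10}\fn .
\]
As $\fn\le C\av{\cN+1}_\xi$ and $\lambda^6Q\le CT$, it follows that $\fn\le C+C\lambda^{-6}\fe$.

Next, $\psi(hv)\xi=0$, and $\|W\star\sigma\|^2\le CD(\sigma)$ by \eqref{adm}. So the linear term in \eqref{expand} is at most $\frac N2D(\sigma)+C\lambda^3\fn$ in modulus. Applying \eqref{rough} to $\tx$ and taking $\tau$ small, we obtain
\begin{equation}\label{goodv}
\av\cH_\Xi\ge N\av{v,hv}+c\fe-\lambda^C .
\end{equation}

We now bound $\av\cA_\Xi$. From $h^{1/4}\le Ch$, \eqref{bogo} and $\|h^{1/8}k\|_\HS\prec1$, we get
\[
\av{\dG(h^{1/4})}_\Xi\prec N\av{v,hv}+\fe+\fn.
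\]
With $\alpha=\av{u,v}$ we have $\psi_0^2\Xi=N\alpha^2\Xi$. Since $N|\varphi_{\ell_0}-\varphi_\ell|\prec\ell^{-1}$,
\[
\iint\theta\,\big|F-N\alpha^2(1-\varphi_\ell)u\otimes u\big|^2\prec N\|v-\alpha u\|^2+\frac1{N\ell^2}\prec N\av{v,hv}+1 .
\]
Together with \eqref{paircoh} and \eqref{goodv}, this proves \eqref{symbol}.

\emph{Conclusion.} Let $\Psi\in\mathcal F(PL^2)\otimes\mathcal F(QL^2)$ be normalized, with at most $2N$ particles. Let $\Psi_v\in\mathcal F(QL^2)$ be its partial scalar product with the coherent state of amplitude $\sqrt Nv$. Put $\Xi_v=\mathcal W_v\Psi_v/\|\Psi_v\|$, and let $\nu$ be the probability measure on $PL^2$ proportional to $\|\Psi_v\|^2dv$. For a normal ordered polynomial $O$, the integral $\int\av O_{\Xi_v}d\nu$ is the expectation in $\Psi$ of $O$ with the modes of $PL^2$ put in anti-normal order, see \cite{LS}. By Wick's theorem, this adds to $O$ all its contractions with the kernel of $P$.

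For $O=\cA$ the contractions are non-negative. For $O=\cH$ they consist of a constant $O_\prec(1)$ and of the second quantizations of the potential $\int w_N(x-y)P(y,y)\,dy$ and of the kernel $w_N(x-y)P(x,y)$. These two operators have norm $O_\prec(1/N)$. Finally, the law of $N\|v\|^2$ under $\nu$ is a mixture of Gamma distributions with shape at most $2N+\operatorname{rank}P\le3N$. The last term of \eqref{symbol} therefore has an exponentially small integral, and integrating \eqref{symbol} ends the proof.
\end{proof}

\subsection{Upper bound and final energy estimate}
Our trial state does not have a fixed number of particles. The next lemma lets us remove the extra ones.

\begin{lem}[Removing a particle from the condensate]\label{lem:remove}
If $\Psi$ has $n$ particles and $|n-N|\le4\lambda\sqrt N$, then $\|[\psi_0,\cH]\Psi\|\prec\|(\cA+1)^{1/2}\Psi\|$.
\end{lem}
\begin{proof}
Put $\gamma=u\,(W\star u^2)=-(T-\mu)u$ and $\gamma_\ell=u\,(W_\ell\star u^2)$. Then
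\[
[\psi_0,\cH]=-\psi(\gamma)+N^{-1}\psi^*(\gamma_\ell)\psi_0^2+\iint u(x)w_N\,\psi_y^*Z_{xy}.
\]
Testing against a unit vector and using the Cauchy--Schwarz inequality, we bound the last term by $C(N\|\theta\|_{L^1})^{1/2}\|\cA^{1/2}\Psi\|$. By \eqref{approxW}, replacing $\gamma_\ell$ by $\gamma$ costs $O_\prec(N^{-1/2}\ell^{-1})$. The terms containing $q\gamma$ are bounded by $C(\cN_++1)^{1/2}$. What remains is
\[
\av{u,\gamma}\,N^{-1}(n-1-N-\cN_+)\psi_0\Psi,
\]
which obeys the stated bound because $\cN_+^2\le2N\cN_+$.
\end{proof}

\begin{prop}[A priori bound]\label{prop:apriori}
We have $E_N-Ne_{GP}\prec1$ and, on the $N$-particle sector,
\begin{equation}\label{apriori}
\cA\le\lambda^C(H_N-E_N+1).
\end{equation}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:lower}, we only need the upper bound on $E_N$. Apply \eqref{expand} with $v=(1+\lambda N^{-1/2})u$ and with $\tx$ the vacuum. The linear term vanishes by parity, so $\av\cH_\Xi\prec1$. In this state the moment of order $2j$ of $\cN-N\|v\|^2$ is $O(N^j)$. Hence $\cN\in[N,N+4\lambda\sqrt N]$ with probability at least $1/2$, and by \eqref{rough} the sectors $\cN>2N$ contribute at least $-C$ to the energy.

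For $n\le2N$, let $t_n\ge1$ be the lowest eigenvalue of $\cH+\lambda^C+1$ in the $n$-particle sector, with $C$ as in Proposition~\ref{prop:lower}. We have shown that $t_{n_0}\prec1$ for some $n_0\in[N,N+4\lambda\sqrt N]$.

Suppose that $N<n\le n_0$ and $t_n\le\sqrt N$, and let $\Psi$ be the corresponding eigenvector. Then $\av\cA_\Psi\prec t_n$, and in particular $\|\psi_0\Psi\|^2\ge N/2$. Using $\psi_0\Psi$ as a trial state and Lemma~\ref{lem:remove}, we get $t_{n-1}\le t_n+\lambda^C(t_n/N)^{1/2}$, hence
\[
\sqrt{t_{n-1}}\le\sqrt{t_n}+\lambda^CN^{-1/2}.
\]
After at most $4\lambda\sqrt N$ steps we arrive at $t_N\prec1$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}: derivation of the excitation spectrum}\label{sec:proof}

We now work in the $N$-particle sector, with
\[
\widetilde H=H_N-E_N,\qquad\psi_N(e)=N^{-1/2}\psi_0^*\psi(qe).
\]

\subsection{The linearized equation of motion}
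\begin{prop}[Equation of motion]\label{prop:eom}
For real $e\in\cS\cap\mathfrak H_+$,
\begin{equation}\label{eom}
[\psi_N(e),\widetilde H]=\psi_N\big((h+J)e\big)+\psi_N^*(Je)+(\widetilde H+1)R(\widetilde H+1),\qquad\|R\|\prec N^{-1/14}|e|_\cS .
\end{equation}
\end{prop}
\begin{proof}
Assume $|e|_\cS=1$, and take $\Phi,\Psi$ with $\|(\widetilde H+1)\Phi\|=\|(\widetilde H+1)\Psi\|=1$. By \eqref{apriori}, in both states
\[
\av{\cA+\cN_+}\prec1,\qquad\av{\cN_+^2+\cV[\theta]}\prec N.
\]
The bounds on $\cN_+$ are inherited by $\Phi_j=N^{-j/2}\psi_0^j\Phi$, $j=1,2$. We write $\simeq$ for equality up to $O_\prec(N^{-1/14})$.

By Lemma~\ref{lem:remove} applied to $\Phi$, the commutator of $\cH$ with the factor $\psi_0^*$ contributes $O_\prec(N^{-1/2})$. For the other factor we have
\[
[\psi(e),\cH]=\psi\big((T-\mu)e\big)+\iint e(x)w_N\,\psi_y^*\psi_x\psi_y .
\]
We split $\psi_y=u(y)\psi_0+\psi_y^+$ in the creation operator, and we set $\zeta=\frac12(e\otimes u+u\otimes e)$. This gives $\av{\Phi,[\psi_N(e),\widetilde H]\Psi}\simeq I_1+I_2+I_3$, where
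\begin{align*}
I_1&=\av{\Phi,\psi_N((T-\mu)e)\Psi}-\av{e,\gamma}\av{\Phi_1,\psi_0\Psi},\\
I_2&=\iint e(x)w_N\av{\psi_y^+\Phi_1,\psi_x\psi_y\Psi},\qquad I_3=N^{-1/2}\av{\Phi_2,\psi[Nw_N\zeta]\Psi}.
\end{align*}
Here $\gamma=u\,(W\star u^2)$ as before, and $\psi[G]=\iint G\,\psi_x\psi_y$.

\subsubsection*{The term $I_2$}
By the Cauchy--Schwarz inequality, the contribution of $Z_{xy}$ is at most $C(\|\theta\|_{L^1}\av{\cN_+}_\Phi\av\cA_\Psi)^{1/2}\prec N^{-1/2}$. Using \eqref{approxW} and $\psi_0^*\psi_0=\cN-\cN_+$, we deduce
\begin{equation}\label{I2}
I_2\simeq N^{-1}\av{\psi(Je)\Phi_1,\psi_0^2\Psi}\simeq\av{\Phi,\psi_N^*(Je)\Psi}.
\end{equation}

\subsubsection*{Softening the potential in $I_3$}
The same argument would only give $I_3$ up to $O_\prec(1)$. We use instead the corrector $\psi[G]$, with $G=N\varphi_\ell\zeta$. Computing its commutator with $\cH$ and using \eqref{twobody}, we find
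\begin{equation}\label{corr}
\psi[Nw_N\zeta]=\psi[U_\ell\zeta]+\psi[2\mu G-G']+\big[\psi[G],\cH\big]-Y,
\end{equation}
where
\[
Y=2\iint w_N(x-z)\,\psi_z^*\psi(G_x)\psi_z\psi_x\,dx\,dz.
\]
We claim that the last three terms of \eqref{corr} have matrix elements $O_\prec(N\ell^2)$ between $\Phi_2$ and $\Psi$. Their contribution to $I_3$ is then $O_\prec(\sqrt N\ell^2)=O_\prec(N^{-1/14})$.

Separating the condensate from the excitations, we see that $\psi[G]$ and its adjoint are bounded by $CN\|G\|+C\|G\|_\HS(\cN_++1)$. By \eqref{small},
\begin{equation}\label{corrsmall}
\|\psi[G]\Psi\|+\|\psi[G']\Psi\|+\|\psi[G]^*\Phi_2\|\prec N\ell^2+(N\ell)^{1/2}\prec N\ell^2 .
\end{equation}
This settles the first of the three terms.

For the commutator, by \eqref{corrsmall} it suffices that $\|\cH\Psi\|+\|\cH\Phi_2\|\prec1$. Proposition~\ref{prop:apriori} gives $\|\cH\Psi\|+\|\cH\Phi\|\prec1$. To pass from $\Phi$ to $\Phi_2$, we use the identity
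\[
[\psi_0^2,\cH]=2\psi_0[\psi_0,\cH]-\psi[w_Nu\otimes u],
\]
Lemma~\ref{lem:remove}, and the bound $\|\psi[w_Nu\otimes u]\Phi\|^2\le C\|\theta\|_{L^1}\av{\cV[\theta]}_\Phi\prec1$.

For $Y$, note that $\psi^*(G_x)$ is bounded by $C\sqrt N\|G_x\|_{L^1}+\|G_x\|(\cN_++1)^{1/2}$. Hence
\[
|\av{\Phi_2,Y\Psi}|^2\le C\av{\cV[\theta]}_\Psi\iint\theta(x-z)\|\psi^*(G_x)\psi_z\Phi_2\|^2\prec N(N\ell^4+\ell),
\]
which proves the claim.

\subsubsection*{Linearizing the soft potential}
We insert $\psi_x=u(x)\psi_0+\psi_x^+$ twice in $\psi[U_\ell\zeta]$. The term with two factors $\psi^+$ contributes to $I_3$ at most
\[
CN^{-1/2}\|U_\ell\zeta\|_\HS\|(\cN_++1)^{1/2}\Phi_2\|\,\|\cN_+^{1/2}\Psi\|\prec N^{-1/2}\ell^{-3/2}=N^{-1/14}.
\]
In the other terms, \eqref{approxW} allows us to replace $U_\ell$ by $W$ at a cost $O_\prec(\sqrt N\ell^2)$. Thus
\begin{align*}
I_3&\simeq\Big\langle\Phi_1,\frac{\psi_0^*\psi_0}N\Big(\av{e,\gamma}\psi_0+\psi\big(q(W\star u^2)e+Je\big)\Big)\Psi\Big\rangle\\
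&\simeq\av{e,\gamma}\av{\Phi_1,\psi_0\Psi}+\big\langle\Phi,\psi_N\big((W\star u^2)e+Je\big)\Psi\big\rangle .
\end{align*}
In the last step we used $\psi_0^*\psi_0=N-1-\cN_+$ and put one factor $(\cN_++1)^{1/2}$ on each state. Adding $I_1$ and \eqref{I2}, the terms of order $\sqrt N$ cancel and we obtain \eqref{eom}.
\end{proof}

\subsection{Compactness of the low energy eigenvectors}
Define $B_{j,N}$ by \eqref{defB} with $\psi_N$ in place of $\psi$. Combining \eqref{eom}, its adjoint and \eqref{BdG}, we get for each fixed $j$
\begin{equation}\label{ladder}
[B_{j,N},\widetilde H]=\omega_jB_{j,N}+(\widetilde H+1)R(\widetilde H+1),\qquad\|R\|\to0 .
\end{equation}

\begin{lem}[Compactness]\label{lem:comp}
Let $\Psi_N$ be normalized eigenvectors of $\widetilde H$ with bounded eigenvalues. Then $(\mathcal U_N\Psi_N)$ is precompact, and its limit points belong to the domain of $\cN^{1/2}$.
\end{lem}
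\begin{proof}
\emph{Step 1: a fixed mode.} Write $B=B_{j,N}$, $\omega=\omega_j$ and $\Pi_E=\1(\widetilde H\le E)$. For $E\ge0$ let $B'=(1-\Pi_{E-\omega/2})B\Pi_E$. By \eqref{ladder},
\[
B'=(\widetilde H+\omega)^{-1}B'\widetilde H+o(1),\qquad\text{so}\qquad\|B'\|\le\frac E{E+\omega/2}\|B'\|+o(1).
\]
Hence $B'\to0$ and $\|B\Pi_E\|\le\|B^*\Pi_{E-\omega/2}\|+o(1)$. On the other hand, for $e,e'\in\mathfrak H_+$,
\begin{equation}\label{ccr}
[\psi_N(e),\psi_N^*(e')]=N^{-1}\big(\av{e,e'}\psi_0^*\psi_0-\psi^*(e')\psi(e)\big),
\end{equation}
so that $BB^*\le B^*B+C$. By induction on $E$ in steps of $\omega/2$, both $B\Pi_E$ and $B^*\Pi_E$ are bounded uniformly in $N$.

Let $(e_i)$ be a real orthonormal basis of $\mathfrak H_+$ with $he_i=\kappa_ie_i$, and put
\[
m_N=\sum_i\|\psi_N(e_i)\Psi_N\|^2.
\]
By \eqref{ccr}, the vectors $\psi_N(e)\Psi_N$ and $\psi_N^*(e)\Psi_N$ have norm at most $\|e\|(m_N+1)^{1/2}$. We have just shown that $(\psi_N+\psi_N^*)(g_j)\Psi_N$ and $(\psi_N-\psi_N^*)(f_j)\Psi_N$ are bounded. By the density statement in Lemma~\ref{lem:modes}, for each $i$ and each $\tau>0$,
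\begin{equation}\label{lowmodes}
\|\psi_N(e_i)\Psi_N\|^2\le C_{i,\tau}+\tau m_N .
\end{equation}

\emph{Step 2: high modes.} Let $E$ be the eigenvalue of $\Psi_N$. If $\kappa_i\ge2E+1$, we apply \eqref{eom} to $\Psi_N$ and invert $\widetilde H-E+\kappa_i$. This gives
\[
\|\psi_N(e_i)\Psi_N\|\le2\kappa_i^{-1}\|(\psi_N+\psi_N^*)(Je_i)\Psi_N\|+C\kappa_i^CN^{-1/15}.
\]
We square this and sum over $\kappa\le\kappa_i\le N^\varepsilon$, with $\varepsilon>0$ so small that the last terms add up to $o(1)$. By \eqref{apriori}, the modes with $\kappa_i>N^\varepsilon$ contribute $O_\prec(N^{-\varepsilon/4})$. Using \eqref{ccr} again, we obtain for each large fixed $\kappa$
\begin{equation}\label{highmodes}
\sum_{\kappa_i\ge\kappa}\|\psi_N(e_i)\Psi_N\|^2\le C\kappa^{-2}m_N+C\sum_{\kappa_i\ge\kappa}\|Jh^{-1}e_i\|^2+o(1).
\end{equation}
The operator $Jh^{-1}$ is Hilbert--Schmidt because $u(1-\Delta)^{-1}$ is. Together, \eqref{lowmodes} and \eqref{highmodes} show that $m_N$ is bounded. The left side of \eqref{highmodes} then tends to zero when first $N\to\infty$ and then $\kappa\to\infty$.

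\emph{Step 3.} By \eqref{apriori}, $\Psi_N'=\1(\cN_+\le N/2)\Psi_N$ differs from $\Psi_N$ by $o(1)$. It also satisfies $\|\psi(e_i)\Psi_N'\|^2\le2\|\psi_N(e_i)\Psi_N\|^2$. So $\mathcal U_N\Psi_N'$ has a bounded expected number of particles, and the expected number outside finitely many modes is arbitrarily small. This proves the lemma.
\end{proof}

\subsection{Identification of the limit}
Let $(\Psi_{N,k})_k$ be an orthonormal basis of eigenvectors of $H_N$. From any subsequence we can extract a further one along which $E_{N,k}-E_N\to\Lambda_k'\in[0,\infty]$ for all $k$, and $\mathcal U_N\Psi_{N,k}\to\xi_k$ whenever $\Lambda_k'<\infty$. The $\xi_k$ are orthonormal. Only finitely many $\Lambda_k'$ lie below a given level, since otherwise a diagonal sequence would contradict Lemma~\ref{lem:comp}. Put
\[
\cD_E=\operatorname{span}\{\xi_k:\Lambda_k'=E\}.
\]

Let $\Lambda_k'=E<\infty$. By \eqref{ladder},
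\[
\big\|(\widetilde H+1)^{-1}(\widetilde H-E+\omega_j)B_{j,N}\Psi_{N,k}\big\|\to0 .
\]
The bounded vectors $B_{j,N}\Psi_{N,k}$ are therefore at distance $o(1)$ from the span of the $\Psi_{N,l}$ with $\Lambda_l'=E-\omega_j$. Moreover $\mathcal U_N\psi_N(e)=(1-\cN/N)^{1/2}\psi(e)\,\mathcal U_N$ for $e\in\mathfrak H_+$, so $\mathcal U_NB_{j,N}\Psi_{N,k}$ converges to $B_j\xi_k$ in each sector. The same argument applies to the adjoints. We conclude that
\begin{equation}\label{exact}
B_j\cD_E\subset\cD_{E-\omega_j},\qquad B_j^*\cD_E\subset\cD_{E+\omega_j}.
\end{equation}

In particular $B_j\xi_0=0$ for all $j$, and this determines $\xi_0$ up to a phase. Indeed, let $\xi\ne0$ be annihilated by all the $B_j$, and let $\xi^{(n)}$ be its first non-zero component. Then $\psi(f_j+g_j)\xi^{(n)}=0$ for all $j$, which forces $n=0$ by Lemma~\ref{lem:modes}. Such a vector is thus determined by its vacuum component.

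By \eqref{exact}, the orthonormal vectors $\prod_j(n_j!)^{-1/2}(B_j^*)^{n_j}\xi_0$ belong to $\cD_{\sum n_j\omega_j}$. We claim that they span all the spaces $\cD_E$. If not, take the smallest $E$ for which $\cD_E$ contains a vector $\xi\ne0$ orthogonal to all of them. Each $B_j\xi\in\cD_{E-\omega_j}$ is also orthogonal to all of them, hence zero. Then $\xi$ is a multiple of $\xi_0$, a contradiction.

Thus $\Lambda_k'=\Lambda_k$ for all $k$, and the spaces $\cD_E$ are those of Theorem~\ref{th2}. The limits do not depend on the subsequence. With Proposition~\ref{prop:apriori}, this proves Theorems~\ref{th1} and~\ref{th2}.\qed

\appendix
\section{Proof of Proposition \ref{prop:range}}\label{app:range}

We use Onsager's smearing \cite{Ons}, with radii that depend on the configuration. Let $\phi\ge0$ be smooth, radial, supported in $B_1$ and of integral one, and let $\phi_r=r^{-3}\phi(\cdot/r)$.

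\begin{lem}[Stability at weak coupling]\label{lem:weak}
Let $W=a\delta+bK_{dip}$ with $\widehat W\ge2c_0>0$. Then $t\,\phi\star W\star\phi$ satisfies \eqref{hypw} and \eqref{stab} for all small $t>0$.
\end{lem}
\begin{proof}
Put $W'=W-c_0\delta$ and $w_{r,r'}=\phi_r\star W'\star\phi_{r'}$. Our potential is $t(w_{1,1}+c_0\phi\star\phi)$. Since $K_{dip}$ is harmonic away from the origin, it equals $tbK_{dip}$ outside $B_2$, which gives \eqref{hypw}.

We have $|k|^2\widehat W'(k)=k\cdot\mathsf Mk$ for a constant matrix $\mathsf M$. Hence $w_{1,1}-w_{r,r'}=\dv F_{r,r'}$, with
\[
F_{r,r'}=\mathsf M\nabla\frac1{4\pi|x|}\star(\phi_r\star\phi_{r'}-\phi\star\phi).
\]
For $r,r'\ge1$, Newton's theorem shows that $F_{r,r'}$ is supported in $B_{r+r'}$ and bounded by $C\av x^{-2}$. By scaling, its derivatives in $r$ and $r'$ are $O(r^{-3})$ when $1/2\le r/r'\le2$.

Fix $\varepsilon\le1/10$ and an integer $m$. It is enough to consider $n\ge m$ particles, since particles can be sent to infinity. Let $d_i$ be the radius of the smallest closed ball centered at $x_i$ which contains $m$ particles, and set
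\[
r_i=\max(1,\varepsilon d_i),\qquad\varrho=\sum_i\phi_{r_i}(\cdot-x_i),\qquad\mathbf F_i=\sum_{j\ne i}F_{r_i,r_j}(x_i-x_j).
\]
Then $|r_i-r_j|\le\varepsilon|x_i-x_j|$ and $|\nabla_{x_i}r_j|\le2\varepsilon$. A non-zero term of $\mathbf F_i$ has $|x_i-x_j|\le r_i+r_j$ and $\max(r_i,r_j)>1$. This implies $1/2\le r_i/r_j\le2$ and $|x_i-x_j|<d_i$, so $\mathbf F_i$ has fewer than $m$ non-zero terms.

If $R_i\ge r_i$, the Hardy--Littlewood maximal function of $\varrho$ is at least $cR_i^{-3}\#\{j:|x_j-x_i|\le R_i\}$ on $x_i+B_{r_i}$. Integrating against $\varrho$ and using the maximal inequality in $L^2$, we get
\begin{equation}\label{maximal}
\sum_iR_i^{-3}\#\{j:|x_j-x_i|\le R_i\}\le C\int\varrho^2 .
\end{equation}
The choice $R_i=r_i/\varepsilon$ bounds the self-energies $w_{r_i,r_i}(0)\le Cr_i^{-3}$. As $\widehat W'\ge c_0$, we obtain
\[
\sum_{i\ne j}w_{r_i,r_j}(x_i-x_j)\ge\Big(c_0-\frac C{m\varepsilon^3}\Big)\int\varrho^2 .
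\]
The choice $R_i=3r_i$ shows that the derivatives of the radii contribute at most $C\varepsilon\int\varrho^2$ to $\sum_i\dv_{x_i}\mathbf F_i$. Taking first $\varepsilon$ small and then $m$ large, we conclude that
\[
\cV[w_{1,1}]\ge\frac12\sum_i\dv_{x_i}\mathbf F_i .
\]
An integration by parts now gives
\[
t\cV[w_{1,1}]\ge-\tfrac14\cK-t^2\sum_i|\mathbf F_i|^2\ge-\tfrac14\cK-Cmt^2\cV[\av x^{-4}]\ge-\tfrac14\cK-Cmt\big(\cK+t\cV[\phi\star\phi]\big),
\]
where the last step follows by summing \eqref{cell} over dyadic $r$. For small $t$, the last term is absorbed by $\frac14\cK+\frac12tc_0\cV[\phi\star\phi]$, and \eqref{stab} follows.
\end{proof}

Given $(a,b)$ as in the proposition, choose $a'<a$ with $\inf(a'+b\widehat K)>0$. Consider
\[
w=t\,\phi\star(\alpha\delta+bK_{dip})\star\phi,\qquad a'\le\alpha\le a+1.
\]
Condition \eqref{stab} is monotone in $w$, so by Lemma~\ref{lem:weak} it holds for all these $\alpha$ when $t$ is small. The dipolar coefficient of $w$ is $tb$. The coefficient \eqref{defa} equals
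\[
t\alpha-\av{w,(-2\Delta+w)^{-1}w}=t\alpha+O(t^2)
\]
and is continuous in $\alpha$. For small $t$ we can thus choose $\alpha$ so that it equals $ta$. The rescaled potential $t^2w(tx)$ still satisfies \eqref{hypw} and \eqref{stab}, and its parameters are $(a,b)$.\qed

\section{Proof of Proposition \ref{prop:roton}}\label{app:roton}

Write $z=x_3$. By uniqueness, $u=L^{-1}u_0(z)$ with $\int u_0^2=1$. The translations in the plane commute with $\mathcal U_N$, $h$ and $J$, and they leave $\xi_0$ invariant. Theorems~\ref{th1} and~\ref{th2} therefore give, for $p\ne0$,
\begin{equation}\label{hull}
\epsilon(p)=\min\Big\{\sum_i\omega(p^i):\ \sum_ip^i=p,\ p^i\ne0\Big\},
\end{equation}
where $\omega(p)$ is the lowest eigenvalue of $\mathsf E$ with momentum $p$.

For any $\alpha>0$, Proposition~\ref{prop:range} lets us choose $w$ with $L^{-2}\widehat W(k)=1+\alpha k_3^2/|k|^2$. Then
\begin{equation}\label{ray}
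\omega(p)^2=\inf_f\frac{\av{f,(h_p+2J_p)f}}{\av{f,h_p^{-1}f}},
\end{equation}
where
\[
h_p=-\partial_z^2+\frac{u_0''}{u_0}+|p|^2,\qquad J_p=u_0\Big(1+\alpha\frac{-\partial_z^2}{|p|^2-\partial_z^2}\Big)u_0 .
\]
This expression does not involve $L$, and $\omega(p)\ge|p|^2$. For $\alpha=0$ it is increasing in $|p|$, so the effect below is due to the dipoles.

\subsubsection*{Hard walls}
We first take $u_0$ supported in $[-1,1]$, with Dirichlet conditions for $h_p$. We choose it smooth and positive inside, proportional to $\cos(\pi z/2)$ near $\pm1$, and comparable to $(\varepsilon+|z|)(1-|z|)$ uniformly in a small parameter $\varepsilon$.

Let $0<|p|\le2$. Hardy's inequality at the points $-1,0,1$ gives
\[
\av{u_0g,h_pu_0g}=\int u_0^2\big(|g'|^2+|p|^2|g|^2\big)\ge c|p|^2\int_{-1}^1|g|^2,
\]
so that $\av{f,h_p^{-1}f}\le C|p|^{-2}\|u_0f\|^2$. Since $u_0f$ is supported in $[-1,1]$, its Fourier transform cannot concentrate at the origin, and $\av{f,J_pf}\ge c\alpha\|u_0f\|^2$. Hence, with $c_1$ independent of $\varepsilon$ and $\alpha$,
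\begin{equation}\label{r1}
\omega(p)>c_1\sqrt\alpha\,|p|\qquad\text{for }0<|p|\le2.
\end{equation}

Next, fix $F\in C_c^\infty(-1,1)$ with $F(0)=1$, and take $f=F/u_0$. Then $\|f\|^2\ge c/\varepsilon$. Choose $p_*\in\Z^2$ with $|p_*|>2$ so large that $\av{f,h_{p_*}f}\le2|p_*|^2\|f\|^2$. By Jensen's inequality, the denominator in \eqref{ray} is at least $\|f\|^2/(2|p_*|^2)$. It follows that
\[
\omega(p_*)^2\le C_\varepsilon+4\alpha\|F'\|^2/\|f\|^2\le C_\varepsilon+C\alpha\varepsilon.
\]
We take $\varepsilon$ small and then $\alpha$ large. The trial function $f=u_0$ shows that $\omega(p)=O(|p|)$ as $p\to0$. We can thus choose $L\in2\pi\mathbb N$, $L>2\pi$, such that with $p_1=(2\pi/L,0)$
\begin{equation}\label{r2}
\omega(p_*)<\tfrac12c_1\sqrt\alpha,\qquad\omega(p_1)<4 .
\end{equation}

\subsubsection*{Smooth walls}
Extend $V_1=u_0''/u_0$ by the constant $-\pi^2/4$. Let $V_2\ge0$ be smooth, zero exactly on $[-1,1]$, and equal to $z^2$ at infinity. Let $u_\tau$ be the normalized positive ground state of $-\partial_z^2+V_1+\tau V_2$. In the trap
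\[
V=V_1+\tau V_2-(1+\alpha)u_\tau^2,
\]
which satisfies \eqref{hypV}, the function $L^{-1}u_\tau$ is a positive solution of the GP equation. It is therefore the minimizer.

As $\tau\to\infty$, the compact resolvents decrease to the Dirichlet resolvent, so they converge in norm. Then $u_\tau\to u_0$ in $L^2$ with bounded $H^1$ norm, hence uniformly. Since $\omega(p)^{-2}$ is the spectral radius of $(h_p+2J_p)^{-1}h_p^{-1}$, each $\omega(p)$ converges. On the lattice $(2\pi/L)\Z^2$, \eqref{r1} and \eqref{r2} are finitely many strict inequalities, so they persist for large $\tau$.

\subsubsection*{Conclusion}
Let $p_3$ minimize $\omega$ among the lattice momenta with $|p|>2$. Then $4<\omega(p_3)<\frac12c_1\sqrt\alpha$. By \eqref{hull}, \eqref{r1} and \eqref{r2},
\[
\epsilon(p_1)<4<\epsilon(p_3)=\omega(p_3).
\]
Finally, consider a decomposition of $p_2=(1,0)$ in \eqref{hull}. If two of its momenta are longer than $2$, it costs at least $2\omega(p_3)$. Otherwise the momenta of length at most $2$ have total length at least $1$, and it costs at least $c_1\sqrt\alpha$. In both cases $\epsilon(p_2)\ge2\epsilon(p_3)$.\qed

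\end{document}
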